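# Cosmological simulations, their starting redshift and the Vlasov limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Cosmological N-body simulations are meant to approximate a cold solution of the Vlasov–Poisson equations. Linearization about the initial lattice, known as particle linear theory (PLT), indicates that they fail to do so if started too early. We establish the corresponding theory for the full, unsoftened dynamics. Throughout the single-stream regime, the non-linear discreteness error and the error of PLT control each other, with constants independent of both $N$ and the starting redshift $z_i$. A sequence of simulations therefore converges to a Vlasov solution if and only if its PLT does. We deduce sharp thresholds on $z_i$ for band-limited, power-law and exponentially cut-off spectra. When $\ln(1+z_i)\propto N^{2/3}$, the simulations can converge to the wrong Vlasov solution, which we identify. We also prove that a PLT rescaling of smooth initial conditions removes the upper limit on $z_i$.

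## 1. Introduction

Detailed predictions for the large-scale distribution of matter come mostly from numerical simulation. In the standard model this matter is mainly cold and collisionless. It obeys the Vlasov–Poisson equations, with a phase space density concentrated on a three-dimensional sheet. A simulation replaces the sheet by $N$ point masses, displaced slightly from a lattice of spacing $\ell$ at an initial scale factor $a_i$. Two limits are needed to recover the model: $N\to\infty$ removes the particles, and $a_i\to0$ removes the transients of the initial conditions.

That these limits do not commute is the central finding reported in [Joyce (2008)], following [Joyce et al. (2005); Marcos et al. (2006)]. These authors linearize the force about the lattice. The resulting PLT agrees with fluid theory for long waves, but its growth exponents differ, so at fixed $N$ the two evolutions eventually separate. [Joyce & Marcos (2007)] computed the effect mode by mode and found a time scale proportional to $N^{2/3}$.

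These are statements about linearized equations. Their bearing on the true dynamics has been studied numerically [Joyce et al. (2009); Michaux et al. (2021); List et al. (2024); see Hahn (2026) for a review]. [Garrison et al. (2016)] rescale the initial modes to compensate for the PLT growth. They tested by simulation the concern, raised by Joyce and Marcos, that non-linear terms might spoil such a correction.

Rigorous mean-field limits address a different question. Examples are the cold repulsive Coulomb limit of Duerinckx and Serfaty [Serfaty (2020), appendix] and recent work on independently sampled particles [arXiv:2612.43694]. There the time interval does not grow with $N$. Here the particles spend an unbounded time near an unstable equilibrium.

The closest rigorous work we know is [Li (2026)]. It follows the instability of a sedimenting lattice of spacing $h$ in Stokes flow, for amplitudes down to $\exp(-h^{-1/4})$. That condition is sufficient only, and in that problem no lattice mode outgrows the continuum.

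We give here a necessary and sufficient condition for the gravitational problem. Several of the tools are classical:

- the consistency and stability scheme for unsmoothed lattice particles [Goodman et al. (1990)];
- Hölder estimates for Lagrangian singular integrals [Majda & Bertozzi (2002)];
- the comparison of a quadratic source with the top linear growth rate [Guo & Strauss (1995)].

To our knowledge, the estimates uniform in $a_i$, the criterion and the non-linear thresholds are new. We make no claim beyond shell crossing.

## 2. N body simulations started from a lattice

### 2.1 Methods

The box is the unit torus, $\ell=1/n$ with $n\ge2$, and $N=n^3$. Let $K=\nabla g$, where $g$ is periodic and $-\Delta g=\delta-1$. The particle labelled by $q\in(\ell\mathbb Z/\mathbb Z)^3$ is at $X(q)=q+u(q)$. In an Einstein–de Sitter universe, with primes denoting derivatives in $\tau=\ln a$,

$$u''+\tfrac12u'=\tfrac32F_\ell(u),\qquad F_\ell(u)(q)=\ell^3\sum_{q'\ne q}K\big(X(q)-X(q')\big).\tag{1}$$

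Replacing the sum by an integral defines $F_0$. A solution of (1) with $\ell=0$ parametrizes the sheet of a cold Vlasov–Poisson solution. We write $\mathbf u=(u,u')$, $\tau_i=\ln a_i$ and $\Lambda=-\tau_i=\ln(1+z_i)$.

**The norm.** The centre of mass decouples, so fields are taken modulo constants. Fix $0<\theta<\nu<1$ and put

$$\|u\|=\max_j\,[\partial_ju]_\theta,\qquad [f]_\theta=\sup_{p\ne q}\frac{|f(p)-f(q)|}{|p-q|^\theta},\qquad\|\mathbf u\|=\|u\|+\|u'\|.\tag{2}$$

Here $\partial_j$ is the forward difference quotient, or the derivative if $\ell=0$. Distances are measured on the torus. Continuum fields are restricted to the lattice without comment, which does not increase their norm. The norm controls every relative position and velocity, and also the strain $\partial u$.

**The Vlasov solution.** Let $\Psi\in C^{1,\nu}$ be a gradient field and $\boldsymbol\Psi=(\Psi,\Psi)$. There is a unique continuum solution with

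$$\mathbf v=a\boldsymbol\Psi+O(a^2)\qquad(a\to0).$$

This growing mode is well known [Zheligovsky & Frisch (2014); Rampf et al. (2015)], and we recall its construction in Section 3.1. Let $(-\infty,\tau_*)$ be the maximal interval on which $q+v$ is a $C^{1,\nu}$ diffeomorphism. We call this the single-stream regime. The density contrast in it need not be small.

**PLT.** Let $D_\ell=F_\ell'(0)$. The PLT solution $\mathbf U=(U,U')$ solves $U''+\frac12U'=\frac32D_\ell U$ with $\mathbf U(\tau_i)=\mathbf u(\tau_i)$.

On the Fourier mode $k\in2\pi\mathbb Z^3$, $D_\ell$ acts as a symmetric matrix $D(\kappa)$, where $\kappa=\ell k$. An eigenvalue $\epsilon$ gives growth $a^{\sigma(\epsilon)}$, with

$$\sigma(\epsilon)=\operatorname{Re}\Big(-\tfrac14+\sqrt{\tfrac1{16}+\tfrac32\epsilon}\Big).$$

For $\kappa\neq0$ in the zone $(-\pi,\pi)^3$, let $\alpha(\kappa)$ be the largest $\sigma(\epsilon)$ over the eigenvalues whose eigenspace is not orthogonal to $\kappa$. Put $\alpha_*=\sup\alpha$. Lemma 3 will show that

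$$1.06<\alpha_*<1.25,\qquad\alpha(\kappa)=1+\gamma(\kappa)+O(|\kappa|^4),\tag{3}$$

where $\gamma$ is homogeneous of degree two and positive on the coordinate axes.

**Standard initial conditions.** Given a gradient field $\psi$, one keeps its modes with $\ell k$ in the zone, calls the result $\psi_\ell$, and sets

$$u(\tau_i)=u'(\tau_i)=a_i\psi_\ell .\tag{4}$$

We call $\psi$ Gaussian with spectrum $P$ if $\hat\psi_k=ik\,\delta_k/|k|^2$, where the $\delta_k$ are centred complex Gaussians of variance $P(k)$, independent apart from $\delta_{-k}=\bar\delta_k$.

### 2.2 Results

Fix $\Psi$ and $\tau_1<\tau_*$. The true and the linear discreteness errors are

$$E=\sup_{\tau_i\le\tau\le\tau_1}a^{-3/4}\|\mathbf u-\mathbf v\|,\qquad E_{\rm lin}=\sup_{\tau_i\le\tau\le\tau_1}a^{-3/4}\|\mathbf U-a\boldsymbol\Psi\|.$$

We set $E=\infty$ if $\mathbf u$ does not exist up to $\tau_1$. Let $b_\ell=\ell^{\nu-\theta}\ln(1/\ell)$, or $b_\ell=\ell^2$ if $\Psi$ is smooth, and put $\xi=b_\ell+a_i^{3/4}$.

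**Theorem 1.** *There are $\eta,c,C>0$, depending only on $\theta,\nu,\Psi,\tau_1$, such that the following holds for all $\ell$, all $a_i$ and all initial data.*

1. *If $E_{\rm lin}+\xi\le\eta$, the N-body solution exists up to $\tau_1$, its particles stay at least $c\ell$ apart, and $E\le C(E_{\rm lin}+\xi)$.*
2. *If $E+\xi\le\eta$, then $E_{\rm lin}\le C(E+\xi)$.*

**Theorem 2.** *Consider a sequence of simulations with $\ell\to0$, $a_i\to0$ and $\|\mathbf u(\tau_i)\|=O(a_i)$. The following are equivalent:*

- (i) *$\sup_{[\tau_i,\tau_1]}\|\mathbf u-\mathbf v\|\to0$ for some $\tau_1<\tau_*$;*
- (ii) *$E\to0$ for every $\tau_1<\tau_*$;*
- (iii) *$\|\mathbf U(0)-\boldsymbol\Psi\|\to0$.*

Condition (iii) is a linear calculation at the single time $a=1$. When (ii) holds we say that the simulations *converge to $\Psi$*. With zero-mean data, their empirical measures then converge to the Vlasov solution.

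For random $\psi$, convergence is meant in probability: every subsequence has a further one along which it holds almost surely. We say that the simulations *diverge* if almost surely they converge to no $\Psi$. Finally, $e^{\lambda\gamma}\psi$ denotes the field with coefficients $e^{\lambda\gamma(k)}\hat\psi_k$.

**Theorem 3.** *Let $\ell\to0$ and $\Lambda\to\infty$. In parts 1–3 the initial data are (4).*

1. *Let $\psi$ have finitely many modes, at least one of them with $\gamma(k)\ne0$.*
   - *If $\ell^2\Lambda\to\lambda<\infty$, the simulations converge to $e^{\lambda\gamma}\psi$.*
   - *They converge to $\psi$ if and only if $\ell^2\Lambda\to0$.*
   - *If $\ell^2\Lambda\to0$ and $\Lambda\ge3\ln(1/\ell)$, then $E\asymp\ell^2\Lambda$.*

2. *Let $\psi$ be Gaussian with $P(k)\asymp|k|^{-3-2\mu}$, $\mu>\theta$, and let $\Lambda/\ln(1/\ell)\to\beta<\infty$. The simulations converge to $\psi$ if $\beta<\beta_c$ and diverge if $\beta>\beta_c$, where*
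$$\beta_c=\frac{\mu-\theta}{\alpha_*-1}.$$

3. *Let $\psi$ be Gaussian with $\ln P(k)\sim-2(R|k|)^s$ as $|k|\to\infty$, where $0<s\le2$, and let $\ell^s\Lambda\to\lambda<\infty$. Put*
$$\lambda_c=R^s\inf_{\alpha(\kappa)>1}\frac{|\kappa|^s}{\alpha(\kappa)-1}\in(0,\infty).$$
*If $\lambda<\lambda_c$, the simulations converge to $\psi$ when $s<2$, and to $e^{\lambda\gamma}\psi$ when $s=2$. If $\lambda>\lambda_c$, they diverge.*

4. *Let $\psi$ be smooth, let $\Pi(\kappa)$ project on the top eigenvector of $D(\kappa)$, and let $\kappa_0$ be a small fixed number. Take as initial data the value and the derivative at $\tau_i$ of*
$$U(\tau)=\sum_{0<|\ell k|\le\kappa_0}a^{\alpha(\ell k)}\,\Pi(\ell k)\hat\psi_k\,e^{ik\cdot q}.\tag{5}$$
*Then, with $\Psi=\psi$, we have $E\le C(\ell^2+a_i^{3/4})$, however fast $\Lambda$ grows.*

The data (5) are a low-pass version of those of [Garrison et al. (2016)].

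The wrong limits in parts 1 and 3 are macroscopically wrong. The density contrast of a growing mode is $-a\nabla\cdot\Psi+O(a^2)$ in the weak sense, so different fields $\Psi$ give different Vlasov solutions.

Theorems 2 and 3 are unchanged by any softening that is exactly Newtonian beyond a distance $o(\ell)$, because convergent simulations never feel it.

## 3. The problem of discreteness

Constants below never depend on $\ell$ or $a_i$.

### 3.1 The force on a deformed lattice

**Lemma 1.** *Given $c,M>0$, there are $\rho,C,\ell_0>0$ such that the following holds for $0\le\ell\le\ell_0$. Let $u$ be real, with $\|u\|\le M$ and $|X(p)-X(q)|\ge c|p-q|$. Then $F_\ell$ extends holomorphically to the complex ball $\|w-u\|<\rho$, and $\|F_\ell(w)\|\le C$ there.*

*Proof.* Write $d_rf(q)=f(q+r)-f(q)$ for $r\in(-\frac12,\frac12]^3$. Let $\sum'$ denote $\ell^3\sum_{r\ne0}$, or the integral over $r$ if $\ell=0$. Summing along a lattice path gives

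$$|d_rw|\le C\|w\|\,|r|,\qquad|d_rw-(\partial w)r|\le C\|w\|\,|r|^{1+\theta}.\tag{6}$$

Near the origin, $K$ differs from $K_0(x)=-x/(4\pi|x|^3)$ by an analytic function. So $K$ extends holomorphically to a region $|\mathrm{Im}\,x|<c_0|\mathrm{Re}\,x|$, with $|\nabla^mK|\le C_m|\mathrm{Re}\,x|^{-2-m}$.

Call $Y=q+y$ *admissible* if

$$\|y\|\le M+1,\qquad\|\mathrm{Im}\,y\|\le\rho,\qquad|\mathrm{Re}\,d_rY|\ge c|r|/2 .$$

For small $\rho$, $d_rY$ then lies in that region, at a distance comparable to $|r|$ from its boundary.

For $w$ in the ball, $X=q+w$ is admissible, even with $3c/4$ in place of $c/2$. Hence $F_\ell(w)=-\sum'K(d_rX)$ is holomorphic in $w$ at each $q$, and it remains to bound its norm. We have

$$\partial_jF_\ell(w)=-\int_0^1T_{Y_t}\partial_jw\,dt,\qquad T_Yf=\sum\nolimits'\nabla K(d_rY)\,d_rf,\qquad Y_t=X+t\ell\,\partial_jw .$$

The displacement of $Y_t$ is a convex combination of translates of $w$, and $|d_r(Y_t-X)|\le(M+1)\ell^\theta|r|$. So $Y_t$ is admissible for small $\ell$. It is therefore enough to prove $[T_Yf]_\theta\le C[f]_\theta$ for admissible $Y$.

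Put $H(q,q')=\nabla K(Y(q')-Y(q))$. For a large constant $L$,

$$|H(q,q')|\le\frac C{|q-q'|^3},\qquad|H(q,q')-H(p,q')|\le\frac{C|p-q|}{|q-q'|^4}\quad\text{if }|q-q'|\ge L|p-q|.$$

We also need the cancellation

$$\Big|\sum\nolimits'_{|r|>h}H(q,q+r)\Big|\le C\qquad(h\ge\ell,\ h>0).\tag{7}$$

To prove it, let $A=\partial Y(q)$. By (6), $|\mathrm{Re}\,Ar|\ge c|r|/4$ for lattice vectors with $|r|\le r_0$, where $r_0$ depends only on $c$ and $M$. For small $\ell$ these vectors approximate every direction, so $|\mathrm{Re}\,Ar|\ge c|r|/8$ for all real $r$. Also $|\mathrm{Im}\,A|\le C\rho$. Thus $A$ has a bounded inverse, and (6) gives

$$H(q,q+r)=\nabla K_0(Ar)+O(|r|^{\theta-3})\qquad(|r|\le r_0).$$

The remainder is summable, as is the contribution of $|r|>r_0$.

The main term equals $\nabla_r[K_0(Ar)]A^{-1}$. Since $K_0(Ar)$ is homogeneous of degree $-2$, the divergence theorem shows that its gradient has zero integral over every spherical shell. The lattice sum over $h<|r|\le r_0$ differs from this integral by $O(\ell/h)$. This proves (7).

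Now let $d=|p-q|$. In $T_Yf(q)-T_Yf(p)$, the points with $|q'-q|\le Ld$ contribute $O([f]_\theta d^\theta)$ by absolute summation. At the other points the summand is

$$\big(H(q,q')-H(p,q')\big)\big(f(q')-f(p)\big)+H(q,q')\big(f(p)-f(q)\big).$$

The first term sums to $O([f]_\theta d^\theta)$ by the kernel bound, and the second does so by (7). ∎

**Lemma 2.** *Let $w$ be a continuum field in the ball of Lemma 1, and let $\Gamma_\ell(w)=F_\ell(w)-F_0(w)$ on the lattice. Then $\|\Gamma_\ell(w)\|\le C\ell^{\nu-\theta}\ln(1/\ell)$ for $w$ bounded in $C^{1,\nu}$. For $w$ bounded in $C^8$, $\|\Gamma_\ell(w)\|\le C\ell^2$.*

*Proof.* Let $\chi$ be a radial cutoff, equal to one near $0$ and supported in $|r|<\frac12$. Set

$$G(q,r)=K(d_rX(q))-\chi(r)K_0(\nabla X(q)r).$$

The subtracted term is odd in $r$, so its sum and its integral both vanish. Hence $-\Gamma_\ell(w)$ is the quadrature error $(\ell^3\sum_{r\neq0}-\int)G$.

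For $|\omega|\asymp1$, the function $h^{-1}d_{h\omega}X-(\nabla X)\omega$ is $O(h^\nu)$ in $C^{1,\nu}_\omega$. It follows that $|G|\le C|r|^{\nu-2}$, and that $[\nabla_rG]_\nu\le Ch^{-3}$ on the shell $|r|\asymp h$.

The midpoint rule on the cell centred at $r\neq0$ then has error $O(\ell^{4+\nu}|r|^{-3})$. The central cell contributes $O(\ell^{1+\nu})$. So $\sup|\Gamma_\ell(w)|\le C\ell^{1+\nu}\ln(1/\ell)$. The first claim follows from $\|f\|\le4\ell^{-1-\theta}\sup|f|$.

For $w\in C^8$, the same rescaling gives $|\partial_q^m\partial_r^{m'}G|\le C|r|^{-1-|m'|}$ for $|m|\le2$ and $|m'|\le4$. Split $G$ by a smooth dyadic partition in $|r|$. By Poisson summation, the piece at scale $h\ge\ell$ has quadrature error $O(h^2(\ell/h)^4)$. The innermost piece contributes $O(\ell^2)$. So the quadrature error, as a function of the continuous variable $q$, is $O(\ell^2)$ in $C^2$. ∎

**The growing mode.** Apply Lemma 1 with $\ell=0$ and exponent $\nu$. The operator $D_0$ is the projector on gradient fields, so the linear continuum propagator is $O(e^t)$ on $C^{1,\nu}$. The remainder $F_0-D_0$ is quadratic.

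Duhamel's formula from $\tau=-\infty$ is therefore a contraction for $\mathbf v-a\boldsymbol\Psi$, in the norm $\sup_{\tau\le-\tau_2}a^{-2}\|\cdot\|_{C^{1,\nu}}$ with $\tau_2$ large. Lemma 1 then continues the solution, as an ordinary differential equation, up to $\tau_*$.

In this weighted norm the solution depends smoothly on $\Psi$, and the solution map commutes with translations. So if $\Psi$ is smooth, $\mathbf v-a\boldsymbol\Psi=O(a^2)$ in every $C^m$, uniformly for $\tau\le\tau_1$.

**Two consequences.** Let $Q_\ell=F_\ell-D_\ell$. We have $F_\ell(0)=0$ by symmetry. Cauchy's estimates and Lemma 1 give a number $\rho_1>0$ such that

$$\|Q_\ell(u)\|\le C\|u\|^2,\qquad\|Q_\ell(v+y)-Q_\ell(v)\|\le C(a+\|y\|)\|y\|\tag{8}$$

for $\|u\|,\|y\|\le\rho_1$ and $\tau\le\tau_1$. For small $a$ we use the ball about $0$. For $a$ bounded below we use the Lipschitz bound on the ball about $v(\tau)$.

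Similarly, $\Gamma_\ell$ is holomorphic and $O(b_\ell)$ near $0$, with $\Gamma_\ell(0)=0$. Its derivative satisfies $\Gamma_\ell'(0)\Psi=D_\ell\Psi-\Psi$. Hence

$$\|D_\ell\Psi-\Psi\|\le Cb_\ell,\qquad\|\Gamma_\ell(v)-a(D_\ell\Psi-\Psi)\|\le Cb_\ell\,a^2\qquad(\tau\le\tau_1).\tag{9}$$

### 3.2 Early time evolution: the linear propagator

The Ewald representation, the sum rule and the small-$\kappa$ expansion below are standard in PLT [Marcos et al. (2006)]. In addition we need rigorous bounds on the spectrum.

**Lemma 3.** *The eigenvalues of $D(\kappa)$ lie in $J=[-2,1.45]$. The matrix is $2\pi$-periodic and smooth off $2\pi\mathbb Z^3$, with $|\partial^mD|\le C_m|\kappa|^{-|m|}$ in the closed zone. Moreover (3) holds.*

*Proof.* The symbol of $D_\ell$ is $\ell^3\sum_{r\ne0}\nabla^2g(r)(1-\cos k\cdot r)$. Splitting $g$ with a Gaussian of width proportional to $\ell$, and applying Poisson summation to the smooth part, we get

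$$D(\kappa)=\sum_{G\in2\pi\mathbb Z^3}W(\kappa+G)-\sum_{G\ne0}W(G)+\sum_{r\in\mathbb Z^3\setminus0}\nabla^2h(r)(1-\cos\kappa\cdot r),\tag{10}$$

where

$$W(p)=\hat p\otimes\hat p\;e^{-|p|^2/4\pi},\qquad h(r)=\frac{\operatorname{erfc}(\sqrt\pi|r|)}{4\pi|r|}.$$

This gives the periodicity and the derivative bounds.

Let $\Theta=\sum_{r\in\mathbb Z^3}e^{-\pi|r|^2}<1.283$. We bound the three sums in (10) as quadratic forms.

- The first is non-negative, with trace $\sum_re^{-\pi|r|^2}\cos\kappa\cdot r\le\Theta$. So it is at most $\Theta I$.
- The second equals $\frac13(\Theta-1)I$, by cubic symmetry.
- For the third, $h'<0$ gives $\nabla^2h\le h''\,\hat r\otimes\hat r$. Using $\operatorname{erfc}x\le e^{-x^2}/(x\sqrt\pi)$, we have for $r\ge1$
$$0<h''=e^{-\pi r^2}+\frac{\operatorname{erfc}(\sqrt\pi r)+2re^{-\pi r^2}}{2\pi r^3}\le1.37\,e^{-\pi r^2}.$$
By cubic symmetry, the third sum is at most $\frac23(1.37)(\Theta-1)I$.

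Altogether $D\le[1+1.58(\Theta-1)]I<1.45\,I$. Since $\Delta h=e^{-\pi|r|^2}$ off the origin, (10) also gives $\operatorname{tr}D=1$. The lower bound on the eigenvalues follows. Since $\sigma(1.45)<5/4$, we obtain $\alpha_*<5/4$.

By (10), $D(\kappa)-\hat\kappa\otimes\hat\kappa$ is smooth and even near $0$, and vanishes there. Let $D_2(\kappa)$ be its quadratic Taylor term. The top eigenvalue is then $1+\hat\kappa\cdot D_2\hat\kappa+O(|\kappa|^4)$, with eigenvector $\hat\kappa+O(|\kappa|^2)$. Since $\sigma(1)=1$ and $\sigma'(1)=3/5$, the expansion in (3) holds with

$$\gamma(\kappa)=\tfrac35\,\hat\kappa\cdot D_2(\kappa)\hat\kappa .$$

For $\kappa=(t,0,0)$, the vector $\hat\kappa$ is an eigenvector by symmetry. Poisson summation over a lattice plane gives, for $x\notin\mathbb Z$,

$$\ell^2\sum_{r_\perp}\partial_1^2g(x,r_\perp)=1+\frac1{2\ell}\sum_{m\in\mathbb Z}\ \sum_{G\in2\pi\mathbb Z^2\setminus0}|G|\,e^{-|G||x+m|/\ell}.$$

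Summing over the planes, we find the eigenvalue

$$\epsilon(t)=1+\sum_{j\ge1}(1-\cos jt)\sum_{G\in2\pi\mathbb Z^2\setminus0}|G|\,e^{-j|G|}.$$

This is derived for $t/2\pi$ rational and extends by continuity. All terms are non-negative, so $\gamma>0$ on the axes. Keeping eight of them gives

$$\epsilon(\pi)\ge1+16\pi\big(e^{-2\pi}+\sqrt2\,e^{-2\sqrt2\pi}\big)>1.103 .$$

Since $\sigma(1.103)>1.06$, letting $t\to\pi$ yields $\alpha_*>1.06$. ∎

The next lemma transfers spectral information to the norm (2) with no loss in $\ell$.

**Lemma 4.** *For $f\in C^5(J)$, $\|f(D_\ell)u\|\le C\|f\|_{C^5}\|u\|$.*

*Proof.* Extend $f$ to a compactly supported function and write $f(D)=\int\hat f(t)e^{itD}dt$. Unitarity and Duhamel's formula give $|\partial^me^{itD}|\le C(1+|t|)^{|m|}|\kappa|^{-|m|}$. So, normalizing $\|f\|_{C^5}=1$,

$$|\partial^mf(D(\kappa))|\le C|\kappa|^{-|m|}\qquad(|m|\le4).$$

Split this symbol smoothly into periodic pieces supported in $|\kappa|\asymp2^{-j}$, $j\ge0$. Their kernels $h_j$ on $\mathbb Z^3$ have zero sum and satisfy

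$$|h_j(r)|\le C2^{-3j}(1+2^{-j}|r|)^{-4}.$$

Their unit differences obey the same bound with an extra factor $2^{-j}$. For a lattice function $\varphi$ and $d=|p-q|$, it follows that

$$|h_j*\varphi(p)-h_j*\varphi(q)|\le C[\varphi]_\theta\min\{(2^j\ell)^\theta,\ d\,(2^j\ell)^{\theta-1}\}.$$

The sum over $j$ is $O([\varphi]_\theta d^\theta)$. Now take $\varphi$ to be each difference quotient of $u$. ∎

The PLT propagator is $S(t,D_\ell)$, where

$$S(t,\epsilon)=\exp\left[t\begin{pmatrix}0&1\\ 3\epsilon/2&-1/2\end{pmatrix}\right].$$

**Lemma 5.** *For $t\ge0$, the operator norm of $S(t,D_\ell)$ is at most $Ce^{5t/4}$. Also, for $\tau_i\le\tau\le s$, every PLT solution satisfies*

$$\|\mathbf U(\tau)\|\le Ce^{4(\tau-s)/5}\|\mathbf U(s)\|+Ce^{9(\tau-\tau_i)/10}\|\mathbf U(\tau_i)\|.\tag{11}$$

*Proof.* Suppose $\sigma<\sigma_0$ on a compact interval. Then the generator has spectral abscissa below $\sigma_0$ on a complex neighbourhood of that interval. By Cauchy's estimates, $S$ and its $\epsilon$-derivatives are $O(e^{\sigma_0t})$ on the interval. With Lemmas 3 and 4 this proves the first claim.

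For the second, take a smooth function $\chi(\epsilon)$ equal to $0$ where $\sigma\le0.82$ and to $1$ where $\sigma\ge0.88$. Let $B(\epsilon)$ be $\chi$ times the spectral projector of the $2\times2$ generator on its growing eigenvector.

In $C^5(J)$, the function $e^{-\sigma t}B$ is $O(e^{-4t/5})$, and $S(t,\cdot)(1-B)$ is $O(e^{9t/10})$. Apply Lemma 4 to the identity

$$\mathbf U(\tau)=\big[e^{-\sigma(s-\tau)}B\big](D_\ell)\,\mathbf U(s)+\big[S(\tau-\tau_i,\cdot)(1-B)\big](D_\ell)\,\mathbf U(\tau_i).\qquad∎$$

### 3.3 Evolution in the non-linear regime

The square of a perturbation of size $a^{3/4}$ grows like $a^{3/2}$, faster than every lattice mode. Non-linear errors are therefore dominated by late times, however early the simulation starts.

*Proof of Theorem 1.* Put $y=(u-v)-(U-a\Psi)$. Subtracting the four equations gives

$$y''+\tfrac12y'-\tfrac32D_\ell y=\tfrac32\big[Q_\ell(u)-Q_\ell(v)+\Gamma_\ell(v)-a(D_\ell\Psi-\Psi)\big],$$

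with $\|\mathbf y(\tau_i)\|\le Ca_i^2$.

Let $E(\tau)$ be the supremum defining $E$, restricted to $[\tau_i,\tau]$. Choose $\eta_1\le1$ so that $E(\tau)\le\eta_1$ implies $\|u-v\|\le\rho_1$ and keeps the particles $c\ell$ apart. This is possible by (6), because $q+v$ is uniformly bi-Lipschitz for $\tau\le\tau_1$.

While $E(\tau)\le\eta_1$, the estimates (8) and (9) bound the right-hand side at time $s$ by

$$C\big(e^{3s/2}E(s)+b_\ell e^{2s}\big).$$

Duhamel's formula and Lemma 5 then give

$$\|\mathbf y(\tau)\|\le Ce^{5\tau/4}\Big[a_i^{3/4}+\int_{\tau_i}^\tau\big(e^{s/4}E(s)+b_\ell e^{3s/4}\big)ds\Big].$$

Since $\tau\le\tau_1$, we obtain

$$e^{-3\tau/4}\|\mathbf y(\tau)\|\le C\xi+C\int_{\tau_i}^\tau e^{s/4}E(s)\,ds.\tag{12}$$

The weight $e^{s/4}$ is integrable at $-\infty$. So Grönwall's lemma gives $E(\tau)\le C(E_{\rm lin}+\xi)$, with $C$ independent of $\tau_i$.

For small $\eta$, this bound and the initial value $E(\tau_i)$ are both below $\eta_1/2$. By continuity the bound persists up to $\tau_1$, and no collision occurs. This proves part 1. Part 2 follows from (12) and the triangle inequality. ∎

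*Proof of Theorem 2.* Clearly (ii) implies (i).

The difference $\mathbf U-a\boldsymbol\Psi$ solves a linear system with a uniformly bounded generator. By (9), its source is $O(ab_\ell)$. Consequently:

$(*)$ If $\mathbf U-a\boldsymbol\Psi\to0$ at one fixed time, then it tends to zero uniformly on every compact time interval.

*(iii) implies (ii).* Taking $s=0$ in (11) gives $\|\mathbf U(\tau)\|\le Ce^{4\tau/5}$ for $\tau\le0$. The times $\tau\le-t$ therefore contribute at most $Ce^{-t/20}$ to $E_{\rm lin}$. By $(*)$, the remaining times contribute $o(1)$. Letting $t\to\infty$ gives $E_{\rm lin}\to0$, and Theorem 1 applies.

*(i) implies (iii).* The hypothesis carries no weight in $a$, so we must first recover one. Let $\eta_2\le\rho_1$ be a small constant, fixed below. Choose $\tau_0\le\min(\tau_1,0)$ so that $\|\mathbf u\|\le\eta_2$ on $[\tau_i,\tau_0]$ for all small $\ell$. For $s$ in this interval, let

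$$M(s)=\sup_{\tau_i\le\tau\le s}e^{4(s-\tau)/5}\|\mathbf u(\tau)\|.$$

Since $8/5>5/4$, (8) and Lemma 5 give

$$\|\mathbf u(\tau)-\mathbf U(\tau)\|\le CM(s)^2e^{8(\tau-s)/5}\qquad(\tau\le s).$$

In particular $\|\mathbf U(s)\|\le\eta_2+CM(s)^2$. Inserting both bounds in (11), we find

$$M(s)\le C_1\big(\eta_2+a_i^{1/10}+M(s)^2\big),$$

where $C_1$ does not depend on $\eta_2$ or $\tau_0$.

Fix $\eta_2\le1/(16C_1^2)$. For small $a_i$, this inequality excludes the value $M(s)=1/(2C_1)$. Since $M$ is continuous and $M(\tau_i)\to0$, it stays below that value. Thus $\|\mathbf u(\tau)\|\le Ce^{4\tau/5}$ on $[\tau_i,\tau_0]$.

The times $\tau\le-t$ now contribute at most $Ce^{-t/20}$ to $E$. By (i), the remaining times contribute $o(1)$. So $E\to0$. Part 2 of Theorem 1 gives $E_{\rm lin}\to0$, and $(*)$ gives (iii). ∎

### 3.4 Discreteness and the initial spectrum

*Proof of Theorem 3.* For the data (4), PLT multiplies the amplitude of the mode $k$ by $a\,T(\ell k,\Lambda+\tau)$, where

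$$T(\kappa,t)=e^{-t}S(t,D(\kappa))(\hat\kappa,\hat\kappa).$$

If $\sigma=\sigma(\epsilon)\ge\frac12$, then

$$S(t,\epsilon)(1,1)=p\,e^{\sigma t}(1,\sigma)+(1-p)\,e^{-(\sigma+1/2)t}\big(1,-\sigma-\tfrac12\big),\qquad p=\frac{\sigma+3/2}{2\sigma+1/2}.$$

If $\sigma\le\frac12$, then $S=O(e^{3t/4})$. Together with Lemma 3, these formulas give three facts.

**(A)** $|T(\kappa,t)|\le Ce^{t(\alpha(\kappa)-1)_+}$, and $\alpha(\kappa)\le1+C|\kappa|^2$.

**(B)** For small $\kappa$, uniformly in $t\ge0$,
$$T(\kappa,t)=e^{t(\alpha(\kappa)-1)}\big[(\hat\kappa,\hat\kappa)+O(|\kappa|^2)\big]+O(|\kappa|^2).$$
Indeed, $1-p$ and the transverse components of $\hat\kappa$ are both $O(|\kappa|^2)$.

**(C)** If $\alpha(\kappa_1)>\alpha_1>1$, there is a ball $\mathcal B$ about $\kappa_1$ on which the position part of $T$ has length at least $ce^{t(\alpha_1-1)}$ for large $t$.

To see (C), choose $\epsilon_1$ outside the spectrum of $D(\kappa_1)$, with $\alpha_1<\sigma(\epsilon_1)<\alpha(\kappa_1)$. The spectral projector of $D(\kappa)$ above $\epsilon_1$ is continuous near $\kappa_1$ and does not annihilate $\hat\kappa_1$. Different eigenspaces are orthogonal, so no cancellation occurs.

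*Part 1.* If $\ell^2\Lambda\to\lambda<\infty$, then (B) and (3) give

$$T(\ell k,\Lambda)\to e^{\lambda\gamma(k)}(\hat k,\hat k)\tag{13}$$

for each fixed $k$, and Theorem 2 applies.

If $\ell^2\Lambda\not\to0$, pass to a subsequence with $\ell^2\Lambda\to\lambda\in(0,\infty]$. For a mode with $\gamma(k)\ne0$, the factor $e^{\Lambda(\alpha(\ell k)-1)}$ has a limit in $[0,\infty]$ different from $1$. So (iii) fails for $\Psi=\psi$.

If $\ell^2\Lambda\to0$, then (B) gives

$$T(\ell k,\Lambda+\tau)-(\hat k,\hat k)=(\Lambda+\tau)\,\ell^2\big(\gamma(k)+o(1)\big)(\hat k,\hat k)+O(\ell^2).$$

Hence $E_{\rm lin}\asymp\ell^2\Lambda$. For $\Lambda\ge3\ln(1/\ell)$ we have $\xi=O(\ell^2)=o(\ell^2\Lambda)$. The two parts of Theorem 1 then give $E\asymp\ell^2\Lambda$.

*Parts 2 and 3: convergence.* Let $\theta'>\theta$. Sobolev embedding with a large exponent, and the equivalence of Gaussian moments, give

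$$\mathbb E\,\Big\|\sum_km_k\frac{\delta_k}{|k|}e^{ik\cdot q}\Big\|\le C\Big(\sum_k|k|^{2\theta'}P(k)|m_k|^2\Big)^{1/2}\tag{14}$$

for deterministic coefficients $m_k$. In particular, almost surely $\psi\in C^{1,\nu}$ for some $\nu>\theta$. Also $\psi_\ell\to\psi$ in probability, so the hypothesis of Theorem 2 on the data holds along subsequences almost surely.

To verify (iii), apply (14) with $m_k$ the difference between $T(\ell k,\Lambda)$ and its pointwise limit, setting $T=0$ outside the zone. By (13), this limit is $(\hat k,\hat k)$, except when $s=2$, where it is $e^{\lambda\gamma(k)}(\hat k,\hat k)$.

In part 2, let $k_1=\ell^{-1}\Lambda^{-1/2}$ and take $\theta'<\mu$. By (A), $T$ is bounded for $|k|\le k_1$. These modes therefore contribute $o(1)$, by dominated convergence. The others contribute at most

$$Ce^{2\Lambda(\alpha_*-1)}k_1^{-2(\mu-\theta')}=\ell^{\,2(\mu-\theta')-2\beta(\alpha_*-1)+o(1)}.$$

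This tends to zero if $\beta<\beta_c$ and $\theta'$ is close to $\theta$.

In part 3, $\lambda_c$ is positive by (A) and finite by (3). If $\lambda<\lambda_c$, then for some $\eta_3>0$ and all small $\ell$,

$$\Lambda(\alpha(\ell k)-1)_+\le\frac{\ell^s\Lambda}{\lambda_c}(R|k|)^s\le(1-\eta_3)(R|k|)^s .$$

So dominated convergence applies to the whole sum. The same bound shows that the limiting field is almost surely smooth.

*Parts 2 and 3: divergence.* Take $\kappa_1$, $\alpha_1$ and $\mathcal B$ as in (C). Choose $j$ with $(\kappa_1)_j\neq0$, and shrink $\mathcal B$ so that $|e^{i\kappa_j}-1|\ge c$ on it.

The norm of $U(0)$ is at least $\ell^{1-\theta}$ times the root mean square of $\partial_j^2U(0)$. By Parseval's identity and (C),

$$\|U(0)\|\ge c\,\ell^{-\theta}e^{\Lambda(\alpha_1-1)}\Big(\sum_{\ell k\in\mathcal B}|\delta_k|^2\Big)^{1/2}.$$

The sum has order $\ell^{-3}$ independent terms. By the law of large numbers, it exceeds $c\,\ell^{-3}\min_{\ell k\in\mathcal B}P(k)$ with probability tending to one.

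In part 2, the resulting lower bound is $\ell^{\,\mu-\theta-\beta(\alpha_1-1)+o(1)}$. It tends to infinity if $\beta>\beta_c$ and $\alpha_1$ is close to $\alpha_*$.

In part 3 with $\lambda>\lambda_c$, we can choose $\kappa_1$, $\alpha_1$ and $\mathcal B$ so that $\lambda(\alpha_1-1)>\sup_{\mathcal B}(R|\kappa|)^s$. The lower bound then exceeds $\exp(c\,\ell^{-s})$.

In both cases $\|U(0)\|\to\infty$ almost surely along a subsequence. By Theorem 2, the simulations converge to no $\Psi$.

*Part 4.* Choose $\kappa_0$ so that, for $0<|\kappa|\le\kappa_0$, the top eigenvalue is simple, $\alpha(\kappa)\ge4/5$, and $\Pi(\kappa)=\hat\kappa\otimes\hat\kappa+O(|\kappa|^2)$. Then (5) is the PLT solution at all times. For $\tau\le\tau_1$,

$$|a^{\alpha(\kappa)}-a|+|\alpha(\kappa)a^{\alpha(\kappa)}-a|\le C|\kappa|^2(1+|\tau|)\,a^{4/5}\le C|\kappa|^2a^{3/4}.$$

The discarded modes have $|k|>\kappa_0/\ell$. Including them, we get

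$$E_{\rm lin}\le C\ell^2\sum_k|k|^4|\hat\psi_k|,$$

independently of $a_i$. Theorem 1 completes the proof. ∎

## 4. Conclusions

In the single-stream regime, PLT decides whether a lattice simulation reaches the Vlasov limit. Up to the remainder $\xi$, it also gives the size of the full non-linear error. This holds at large density contrast and for an arbitrarily early start.

With standard initial conditions, the permitted starting redshift depends on the spectrum:

- For a power law, the threshold is $1+z_i=N^{\beta_c/3}$.
- For a cut-off with $s<2$, it is $\ln(1+z_i)=\lambda_cN^{s/3}$.
- For band-limited data or a Gaussian cut-off, the intended solution is reached when $\ln(1+z_i)\ll N^{2/3}$. At the scale $N^{2/3}$ (below $\lambda_c$ in the Gaussian case), the simulations converge to a solution that retains the anisotropy of the lattice.

Three questions remain open. The first is the evolution after shell crossing. The second concerns spectra that fall off no faster than $|k|^{-3}$, which lie outside our regularity class. The third concerns the divergence in parts 2 and 3 of Theorem 3. It is proved in the norm (2), which resolves the lattice scale, and we have not determined whether coarse-grained quantities still converge above those thresholds.
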